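\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\bbr}{\mathbb R}
\newcommand{\calP}{\mathcal P}
\newcommand{\secc}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\tr}{tr}

\title[Sharp rates of consensus on manifolds]{Sharp rates of consensus for interaction models on convex subsets of Riemannian manifolds}
\author{Claude}
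\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the approach to consensus for the intrinsic interaction equation on a complete Riemannian manifold. Fetecau and Park estimated the diameter of the support under a monotonicity condition on the potential and a restriction on the radius of the initial support. We obtain a rate for every strongly attractive potential and every ball of radius below the convexity radius. More generally, the rate holds on exactly those compact convex sets whose only steady states are Dirac masses. For each potential we identify the best possible rate function. Under a weak monotonicity condition, the diameter is comparable from above and below to the distance between two interacting particles, with optimal constants for convex forces. Without monotonicity, no such upper bound holds uniformly in the data, even for three particles on a line.
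\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the speed at which probability measures on a Riemannian manifold $M$ concentrate under the interaction equation
\begin{equation}\label{eqn:model}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad v=-\nabla K*\rho .
\end{equation}
Here $K*\rho(x)=\int K(x,y)\dd\rho(y)$, and the potential $K(x,y)=g(d(x,y)^2)$ depends on the geodesic distance $d$. Two unit masses at distance $s$ attract each other with force $f(s)=2sg'(s^2)$. When $f>0$ one expects a sufficiently localized population to reach \emph{consensus}, meaning that $\Delta(t)=\diam(\supp\rho_t)$ tends to zero. Such behaviour is of interest in opinion dynamics \cite{MT} and in distributed control \cite{TAV}.

In $\bbr^n$, the natural benchmark for the collapse is the two-particle equation $\dot\theta=-f(\theta)$. Under monotonicity assumptions on the potential, the Osgood integral $\int\dd s/f(s)$ decides whether mass concentrates in finite time \cite{BCL,CDFLS}. The support is controlled there through its radius about the centre of mass, which need not be conserved on a manifold \cite{FZ}.

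On manifolds, well-posedness of \eqref{eqn:model} is treated in \cite{FPat}, and consensus in constant curvature in \cite{FPP,FHP}. For finitely many agents, see \cite{TAV} for the quadratic potential and \cite{MTG} for hemispheres. Linear rates for discrete-time averaging on positively curved domains were obtained recently in \cite{SS,NU}. The closest work to ours, and the most general rate for \eqref{eqn:model} that we know, is due to Fetecau and Park \cite{FP}. For sectional curvature at most $\mu$, put
\[
r_w=\min\Big\{\frac{\inj(M)}2,\frac{\pi}{2\sqrt\mu}\Big\},\qquad
r_c=\min\Big\{\frac{\inj(M)}2,\frac{\pi}{4\sqrt\mu}\Big\},
\]
where $1/\sqrt\mu=\infty$ if $\mu\le0$. For data in a ball of radius $r<r_w$ they prove consensus in an averaged sense, with no rate. For $r<r_c$, and under a monotonicity condition (\textbf{Kc}) on the potential, their Theorem 4.1 gives
\begin{equation}\label{eqn:FP}
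\int_{\Delta(t)}^{\Delta(0)}\frac{\dd\xi}{f(\xi/2)}\ge C_\mu t,
\end{equation}
with $C_\mu=\sin(2\sqrt\mu(r_c-r))$ if $\mu>0$ and $C_\mu=1$ otherwise.

We improve this theorem in three respects (see Remark \ref{rem:compare}).
\begin{itemize}
\item[i)] The radius $r_c$ is replaced by the convexity radius of $M$, which is at least $r_w$ and cannot be enlarged in general. In fact, we give a necessary and sufficient condition on a compact convex set for the conclusion to hold.
\item[ii)] The monotonicity condition is removed, and the best rate function in an estimate of the form \eqref{eqn:FP} is determined for each potential.
\item[iii)] Under a condition weaker than (\textbf{Kc}) we find the exact order of decay, $\Delta(t)\asymp\theta(t)$. The constants are optimal for all power-law potentials.
\end{itemize}
The strongest statement one could hope for is consensus on every convex set, for every strongly attractive potential, at the two-particle rate uniformly in the data. We disprove both the claim on the set and the claim on the rate.

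Several tools come from earlier work. Testing a steady state at a farthest point, and using comparison triangles for \eqref{eqn:model}, are taken from \cite{FP}. Differentiating a diameter along an extremal pair is standard for Euclidean consensus \cite{MT}. Our example of a convex set without consensus is built on a recent metric of Lam \cite{Lam}; no other result depends on it.

Section \ref{sect:prelim} fixes the assumptions and the geometric tools. Section \ref{sect:consensus} characterizes the sets on which consensus forms. Section \ref{sect:rate} contains the general rate (Theorem \ref{thm:rate}), and Section \ref{sect:exact} the two-sided asymptotics (Theorem \ref{thm:exact}). Section \ref{sect:counter} gives the counterexample to the two-particle rate. Three proofs are deferred to the Appendix.

\section{Preliminaries}\label{sect:prelim}

We call $\Omega\subset M$ \emph{convex} if, for all $x,y\in\Omega$, the point $y$ is not in the cut locus of $x$ and the minimizing geodesic from $x$ to $y$ lies in $\Omega$. Our standing assumptions are as follows.
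\smallskip

\noindent(\textbf M) $M$ is a complete, connected, smooth Riemannian manifold, and $\Omega\subset M$ is compact and convex, of diameter $D>0$. We fix $\lambda\le0\le\mu$ such that the sectional curvature satisfies $\lambda\le\secc\le\mu$ on $\Omega$.
\smallskip

\noindent(\textbf K) $K(x,y)=g(d(x,y)^2)$, where $g'$ is locally Lipschitz on $[0,\infty)$, and $K$ is \emph{strongly attractive}: $g'(s^2)>0$ for $0<s\le D$.
\smallskip

We write
\[
\omega(s)=2g'(s^2),\qquad f(s)=s\,\omega(s),\qquad
v[\rho](x)=\int\omega(d(x,y))\log_xy\dd\rho(y),
\]
so that $v[\rho]$ is the velocity field in \eqref{eqn:model}.

The convexity radius $\conv(M)$ is the supremum of the $r$ such that all closed balls of radius at most $r$ are convex. It is at most $\inj(M)/2$. If $\secc\le\mu$ on all of $M$, then $\conv(M)\ge r_w$ \cite[Theorem IX.6.1]{Chavel}. On any $M$, all sufficiently small closed balls centred in a given compact set are convex, by Whitehead's theorem.

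\subsection{Solutions and well-posedness}
As in \cite{FP,FPat}, a solution is a narrowly continuous curve of probability measures with $\rho_t=\Psi^t_\rho\#\rho_0$, where $\Psi_\rho^t$ is the flow of $v[\rho_t]$. The set $\calP(\Omega)$ of probability measures on $\Omega$ is compact for the Wasserstein distance $W_1$.

\begin{lemma}\label{lem:wp}
Each $\rho_0\in\calP(\Omega)$ generates a unique global solution, and $\Psi^t_\rho$ maps $\Omega$ injectively into itself. A compact convex subset of $\Omega$ that contains $\supp\rho_0$ contains $\supp\rho_t$ for all $t\ge0$. For each $t$ there is $C_t>0$ such that any two solutions satisfy
\begin{equation}\label{eqn:stab}
\sup_{x\in\Omega}d(\Psi^t_\rho(x),\Psi^t_\sigma(x))\le C_tW_1(\rho_0,\sigma_0).
\end{equation}
\end{lemma}
\begin{proof}
The argument is standard and is given in Appendix \ref{app:wp}.
\end{proof}

\subsection{Energy and steady states}
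Differentiating along the flow and using the symmetry of $K$ gives
\begin{equation}\label{eqn:energy}
\frac{\mathrm d}{\mathrm dt}E[\rho_t]=-I[\rho_t],\qquad
E[\rho]=\frac12\iint\big(K-g(0)\big)\dd\rho\dd\rho,\qquad
I[\rho]=\int\|v[\rho]\|^2\dd\rho .
\end{equation}
Both functionals are continuous and non-negative on $\calP(\Omega)$. The energy $E$ vanishes exactly at the Dirac masses. The dissipation $I$ vanishes exactly at the \emph{steady states}, the measures with $v[\rho]=0$ on $\supp\rho$.

\subsection{Comparison inequalities}
Let
\[
\cs(s)=\cos(\sqrt\mu\,s),\qquad \sn(s)=\int_0^s\cs,\qquad \md(s)=\int_0^s\sn .
\]
Then $\cs=1-\mu\md$, $1-\cs^2=\mu\sn^2$ and $(1+\cs)\md=\sn^2$. For $0<\xi<\pi/(2\sqrt\mu)$ put
\[
P(\xi;a,b)=\frac{\md(\xi)+\cs(\xi)\md(a)-\md(b)}{\sn(\xi)} .
\]
Note that $P(\xi;a,b)\ge0$ when $b\le\xi$. Part (a) of the next lemma is a local form of \cite[Lemma 2.3]{FP}.

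\begin{lemma}\label{lem:comp}
Let $x,y,z$ lie in a convex set on which $\secc\le\mu$. Put $\xi=d(x,y)$, $a=d(x,z)$, $b=d(y,z)$, and assume $0<\xi<\pi/(2\sqrt\mu)$.
\begin{itemize}
\item[(a)] If $\min\{a,b\}\le\xi$, then $\sn(a)\cos\angle(yxz)\ge P(\xi;a,b)$. Equality holds if $\secc\equiv\mu$.
\item[(b)] If $\max\{a,b\}\le\xi$ and $\secc\ge\lambda$ on the set, then
$a\cos\angle(yxz)+b\cos\angle(xyz)\le(1+|\lambda|\xi^2)\xi$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\gamma:[0,\xi]\to M$ be the unit-speed geodesic from $x$ to $y$, and let $\delta(s)=d(\gamma(s),z)$. Then $\delta\le2\xi<\pi/\sqrt\mu$, and the geodesics from $z$ to $\gamma(s)$ stay in the convex set. So the Hessian comparison theorem \cite[Section 6.4]{Petersen} applies along them.

(a) It shows that $\phi=\md(\delta)$ satisfies $\phi''\ge\cs(\delta)=1-\mu\phi$. Multiplying by $\sn(\xi-s)$ and integrating over $[0,\xi]$ gives
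\[
\phi(\xi)-\cs(\xi)\phi(0)-\sn(\xi)\phi'(0)\ge\md(\xi).
\]
This is the claim, since $\phi'(0)=-\sn(a)\cos\angle(yxz)$. Each step is an equality if $\secc\equiv\mu$.

(b) For $\phi=\delta^2/2$ it gives $\phi''\le\sqrt{|\lambda|}\,\delta\coth(\sqrt{|\lambda|}\,\delta)\le1+|\lambda|\delta^2/3$, and now $\delta\le3\xi/2$. The quantity to be bounded is $\phi'(\xi)-\phi'(0)$.
\end{proof}

\section{Strongly attractive potentials: formation of consensus}\label{sect:consensus}

Consensus from all data in $\Omega$ clearly requires the following condition.
\smallskip

\noindent(\textbf S) Every steady state in $\calP(\Omega)$ is a Dirac mass.

\begin{lemma}\label{lem:S}
Condition \textup{(\textbf S)} holds for every strongly attractive potential if
\begin{itemize}
\item[(a)] $\Omega=\overline{B_r(p)}$ with $r<\conv(M)$, or
\item[(b)] some $C^1$ function $\phi$ on $M$ is strictly convex along the geodesics in $\Omega$.
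\end{itemize}
\end{lemma}
\begin{proof}
Suppose $\rho\in\calP(\Omega)$ is not a Dirac mass. We find $x\in\supp\rho$ with $v[\rho](x)\ne0$.

(a) Let $x\in\supp\rho$ be farthest from $p$, at distance $R>0$, and fix $R'\in(R,\conv(M))$. Extend the geodesic from $x$ through $p$ to length $R'$ and call its endpoint $p'$. Then $d(x,p')=R'$. For $y\in\supp\rho$ we have $d(p',y)\le R'-R+d(p,y)\le R'$. Equality forces the broken geodesic $p'py$ to be a geodesic of length $R'$, so that $y=x$. Thus $\supp\rho\setminus\{x\}$ lies in the open ball $B_{R'}(p')$.

The closure of this ball is convex and has $x$ on its boundary. By the first variation formula, $\log_xp\cdot\log_xy\ge0$ for all $y$ in the closed ball. The inequality is strict in the open ball, because $\log_x$ is an open map there. Hence $v[\rho](x)\cdot\log_xp>0$.

(b) Let $x$ maximize $\phi$ on $\supp\rho$. For $y\in\supp\rho\setminus\{x\}$ we have $\nabla\phi(x)\cdot\log_xy<\phi(y)-\phi(x)\le0$. Hence $\nabla\phi(x)\cdot v[\rho](x)<0$.
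\end{proof}

\begin{theorem}\label{thm:consensus}
Assume \textup{(\textbf M)} and \textup{(\textbf K)}. Then $\Delta(t)\to0$ for all $\rho_0\in\calP(\Omega)$ if and only if \textup{(\textbf S)} holds. In that case the convergence is uniform in $\rho_0$, and each solution has a limit point $x_\infty\in\Omega$ with
\[
\max_{x\in\supp\rho_t}d(x,x_\infty)\le\Delta(t)\qquad\text{for all large }t.
\]
\end{theorem}
\begin{proof}
Assume (\textbf S) and fix $\delta\in(0,D)$. Along the flow of $v[\delta_q]$, the distance $s$ to $q$ obeys $\dot s=-f(s)$. This flow therefore maps $\Omega$ into $\overline{B_{\delta/4}(q)}$ in time $T_2=\int_{\delta/4}^D\dd s/f(s)$. Put $\eps=\delta/(4C_{T_2})$ and
\[
Z=\{\sigma\in\calP(\Omega):W_1(\sigma,\delta_q)\ge\eps\text{ for all }q\in\Omega\}.
\]
By \eqref{eqn:stab}, $\rho_t\notin Z$ implies $\Delta(t+T_2)\le\delta$.

The set $Z$ is compact and contains no Dirac mass, so $E\ge e$ on $Z$ for some $e>0$. By (\textbf S) and compactness, $I\ge c$ on $\{E\ge e\}$ for some $c>0$. By \eqref{eqn:energy}, $E[\rho_t]<e$ for all $t>T_1:=c^{-1}\max E$. Therefore $\Delta(t)\le\delta$ for $t>T_1+T_2$, whatever the initial measure.

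For large $t$ and $x\in\supp\rho_t$, the set $\Omega\cap\overline{B_{\Delta(t)}(x)}$ is convex and contains $\supp\rho_t$. By Lemma \ref{lem:wp} it contains all later supports. So the trajectories issuing from $\supp\rho_0$ converge to a common point $x_\infty$, and $d(x,x_\infty)\le\Delta(t)$.
\end{proof}

\begin{remark}\label{rem:radius}
The radius in Lemma \ref{lem:S}(a) is optimal whenever $M$ has a closed geodesic $\gamma$ of length $\ell=4\conv(M)$. This covers round spheres, flat tori and $SO(3)$. Let $f>0$ on $(0,\ell/2)$ and $\ell/4<r<\ell/2$. Place masses $m,1-2m,m$ at $\gamma(-r),\gamma(0),\gamma(r)$, where $m\in(0,1/2)$ solves $mf(\ell-2r)=(1-2m)f(r)$. This is a steady state in $\overline{B_r(\gamma(0))}$.
\end{remark}

Convexity alone does not imply (\textbf S).

\begin{proposition}\label{prop:steady}
There are $M$, $\Omega$ and a smooth $g$ satisfying \textup{(\textbf M)} and \textup{(\textbf K)}, with $\dim M=5$, for which \textup{(\textbf S)} fails.
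\end{proposition}
\begin{proof}
See Appendix \ref{app:steady}.
\end{proof}

\section{Optimal convergence rate of the diameter}\label{sect:rate}

From now on $\rho_0$ is not a Dirac mass. For $0<\xi\le D$ with $\xi<\pi/(2\sqrt\mu)$, define
\begin{equation}\label{eqn:Fmu}
F_\mu(\xi)=\min_{\substack{0\le a,b\le\xi\\ a+b\ge\xi}}\big[h(a)P(\xi;a,b)+h(b)P(\xi;b,a)\big],\qquad h=\frac f{\sn},\quad h(0)=\omega(0).
\end{equation}
In constant curvature $\mu$, this is the least speed at which two points at distance $\xi$ are drawn together by a unit mass lying within distance $\xi$ of both. We write $F=F_0$ for the flat version, defined on all of $(0,D]$:
\begin{equation}\label{eqn:F}
F(\xi)=\min_{a,b}\big[u\,\omega(a)+w\,\omega(b)\big],\qquad u=\frac{\xi^2+a^2-b^2}{2\xi},\quad w=\xi-u .
\end{equation}
For admissible $a,b$ one has $0\le u\le a$ and $0\le w\le b$, with $(u,w)=(a,b)$ when $a+b=\xi$. Both $F$ and $F_\mu$ are continuous.

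\begin{lemma}\label{lem:F}
\begin{itemize}
\item[(a)] $F_\mu(\xi)\ge\cs(\xi)F(\xi)$.
\item[(b)] $F(\xi)\ge\frac\xi2\min_{[\xi/2,\xi]}\omega>0$.
\item[(c)] If $\omega$ is non-decreasing on $[0,\xi]$, then $F(\xi)=\min_{0\le u\le\xi}[f(u)+f(\xi-u)]$. If $f$ is convex on $[0,\xi]$, then $F(\xi)=2f(\xi/2)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By concavity, $\sn(s)\ge s\sn(\xi)/\xi$ on $[0,\xi]$. Hence
\begin{equation}\label{eqn:Pu}
P(\xi;a,b)=\frac1{\sn(\xi)}\Big(\int_b^\xi\sn+\cs(\xi)\int_0^a\sn\Big)\ge\cs(\xi)\,u .
\end{equation}
Likewise $P(\xi;b,a)\ge\cs(\xi)w$, and $h\ge\omega$.

(b) By symmetry we may assume $u\ge\xi/2$. Then $a\in[\xi/2,\xi]$, and we drop the second term in \eqref{eqn:F}.

(c) Monotonicity gives $u\,\omega(a)+w\,\omega(b)\ge f(u)+f(w)$, with equality when $a+b=\xi$. If $f$ is convex, then $\omega$ is non-decreasing because $f(0)=0$, and the minimum is attained at $u=\xi/2$.
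\end{proof}

\begin{lemma}\label{lem:diam}
The function $\Delta$ is positive and Lipschitz. At almost every time at which $\Delta<\pi/(2\sqrt\mu)$,
\begin{equation}\label{eqn:diam}
F_\mu(\Delta)\le-\dot\Delta\le(1+|\lambda|\Delta^2)\,\Delta\max_{[0,\Delta]}\omega .
\end{equation}
\end{lemma}
\begin{proof}
The flow is injective and has bounded velocity, which gives the first claim. Let $\Delta$ be differentiable at $t>0$, and take $x,y\in\supp\rho_t$ with $d(x,y)=\Delta(t)$. The distance between the trajectories through $x$ and $y$ never exceeds $\Delta$, and equals it at time $t$. The two derivatives therefore agree at $t$:
\begin{equation}\label{eqn:deriv}
-\dot\Delta(t)=\int\big[f(a)\cos\angle(yxz)+f(b)\cos\angle(xyz)\big]\dd\rho_t(z),
\end{equation}
where $a=d(x,z)$ and $b=d(y,z)$. Since the pair is extremal, $a,b\le\Delta(t)$. By Lemma \ref{lem:comp}(a), the two terms in the bracket are at least $h(a)P(\Delta;a,b)\ge0$ and $h(b)P(\Delta;b,a)\ge0$. This proves the left inequality. As both terms are non-negative, we may bound $\omega(a)$ and $\omega(b)$ by $\max_{[0,\Delta]}\omega$. Lemma \ref{lem:comp}(b) then gives the right inequality.
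\end{proof}

\begin{theorem}\label{thm:rate}
Assume \textup{(\textbf M)} and \textup{(\textbf K)}.
\begin{itemize}
\item[(a)] Suppose that \textup{(\textbf S)} holds, as it does if $\Omega$ is a closed ball of radius less than $\conv(M)$. There is $T\ge0$, independent of $\rho_0\in\calP(\Omega)$, such that
\begin{equation}\label{eqn:rate}
\int_{\Delta(t)}^{\Delta(0)}\frac{1+\mu\xi^2}{F(\xi)}\dd\xi\ge t-T\qquad\text{for all }t\ge T .
\end{equation}
\item[(b)] If $\Delta(0)<\pi/(2\sqrt\mu)$, then, with or without \textup{(\textbf S)},
\begin{equation}\label{eqn:rate2}
\int_{\Delta(t)}^{\Delta(0)}\frac{\dd\xi}{F_\mu(\xi)}\ge t\qquad\text{for all }t\ge0 .
\end{equation}
\item[(c)] The function $F_\mu$ is optimal for every potential. Suppose that \eqref{eqn:rate2} holds with a positive continuous $G$ in place of $F_\mu$, for all solutions with at most three particles on the simply connected surface of constant curvature $\mu$. Then $G\le F_\mu$.
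\end{itemize}
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:F} and \ref{lem:diam}, $\Delta$ decreases once it is below $\pi/(2\sqrt\mu)$. Integrating the left inequality in \eqref{eqn:diam} gives (b).

For (a), Theorem \ref{thm:consensus} provides $T$ such that $\mu\Delta(T)^2\le1$ for all $\rho_0$. Let $t_0\le T$ be the first time with $\mu\Delta(t_0)^2\le1$, so that $\Delta(t_0)\le\Delta(0)$. For $\mu\xi^2\le1$ we have $1/\cs(\xi)\le1+\mu\xi^2$. Now apply (b) from time $t_0$, together with Lemma \ref{lem:F}(a).

For (c), fix $\xi$ and a minimizing pair $(a,b)$ in \eqref{eqn:Fmu}. On the model surface take $x,y,z$ with $d(x,y)=\xi$, $d(x,z)=a$, $d(y,z)=b$, and give them masses $m,m,1-2m$. Then $\Delta(0)=\xi$. The equality case of Lemma \ref{lem:comp}(a) gives
\[
\Delta(t)\ge d(x(t),y(t))=\xi-t\big[(1-2m)F_\mu(\xi)+2mf(\xi)\big]+o(t)\qquad\text{as }t\to0.
\]
The assumed estimate gives $\Delta(t)\le\xi-tG(\xi)+o(t)$. Compare the two and let $m\to0$.
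\end{proof}

If $\mu D^2\le1$ one may take $T=0$. We next make $T$ explicit on the whole range $r<r_w$. Let $R(t)$ be the least radius of a closed ball containing $\supp\rho_t$.

\begin{theorem}\label{thm:radius}
Assume $\secc\le\mu$ on $M$, let $\Omega=\overline{B_r(p)}$ with $r<r_w$, and assume \textup{(\textbf K)}. For every $\eta\in[0,1)$ and almost every $t$,
\begin{equation}\label{eqn:radius}
\dot R\le-\cs(R)\,\sn((1-\eta)R)\min_{[\eta R,2R]}h .
\end{equation}
In particular, if $2r\sqrt\mu>1$, then \eqref{eqn:rate} holds with
\[
T=\frac2{\kappa_0}\log\big(2\tan(\sqrt\mu\,r)\big),\qquad \kappa_0=\min\Big\{h(s):\frac1{4\sqrt\mu}\le s\le2r\Big\}.
\]
\end{theorem}
\begin{proof}
The function $R$ is Lipschitz and $0<R\le r$. Fix a time $t$ at which it is differentiable, and a ball $\overline{B_R(c)}\supset\supp\rho_t$. This ball is convex. Put $\kappa=\min_{[\eta R,2R]}h$, and move the centre with velocity
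\[
W=\kappa\cs(R)\int\frac{\sn(d(c,z))}{d(c,z)}\log_cz\dd\rho_t(z).
\]
We have $R(t+\eps)^2\le\max_{x_0\in\supp\rho_0}d(\exp_c(\eps W),\Psi^{t+\eps}_\rho(x_0))^2$, with equality at $\eps=0$. The $\eps$-derivative of the function being maximized is jointly continuous in $(\eps,x_0)$. Hence the right derivative of the maximum equals the derivative at one of the maximizers (Danskin's theorem). So for some $x\in\supp\rho_t$ with $d(c,x)=R$,
\[
-\dot R\ge\int\big[f(a)\cos\angle(cxz)+\kappa\cs(R)\sn(b)\cos\angle(xcz)\big]\dd\rho_t(z),
\]
where $a=d(x,z)\le2R$ and $b=d(c,z)\le R$. By Lemma \ref{lem:comp}(a), the bracket is at least
\[
J=h(a)P(R;a,b)+\kappa\cs(R)P(R;b,a),\qquad\text{and }P(R;a,b)\ge0 .
\]

\noindent(Case 1: $a\ge\eta R$) Here $h(a)\ge\kappa$. The terms containing $\md(a)$ cancel, and
\[
J\ge\kappa\big[P(R;a,b)+\cs(R)P(R;b,a)\big]=\kappa\sn(R)\cs(b)\ge\kappa\sn(R)\cs(R).
\]

\noindent(Case 2: $a<\eta R$) Here $b>(1-\eta)R$, so
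\[
J\ge\kappa\cs(R)P(R;(1-\eta)R,\eta R)=\kappa\cs(R)\sn((1-\eta)R).
\]
This proves \eqref{eqn:radius}.

Now take $\eta=1/2$ and use $\sn(R/2)\ge\sn(R)/2$. As long as $2R\sqrt\mu\ge1$, we get $\frac{\mathrm d}{\mathrm dt}\log\tan(\sqrt\mu R)\le-\kappa_0/2$. Since $\tan(1/2)>1/2$, it follows that $\Delta(T)\le2R(T)\le1/\sqrt\mu$. This is the only property of $T$ used in the proof of \eqref{eqn:rate}.
\end{proof}

\begin{remark}
The logarithm in $T$ cannot be avoided. On the unit sphere $S^2$, take three equal masses equally spaced on a circle of radius $R<\pi/2$. Their mutual distance $a\le2\pi/3$ satisfies $1-\cos a=\frac32\sin^2R$. The symmetry persists, and
\[
\dot R=-\tfrac23h(a)P(R;a,R)=-h(a)\sin R\cos R .
\]
For any potential, going from $R=r$ to $R=\pi/4$ thus takes a time at least $c\log\tan r$. During this time the integral in \eqref{eqn:rate} is bounded independently of $r$. Hence $T\ge c\log\tan r-C$ as $r\to\pi/2$. For $f=\sin$, the same solution gives equality in \eqref{eqn:radius} with $\eta=0$.
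\end{remark}

\begin{remark}\label{rem:compare}
Theorem \ref{thm:rate} relates to \cite[Theorem 4.1]{FP} as follows.

\noindent(i) \emph{Initial support.} The bound $r<r_c$ becomes $r<\conv(M)$. On the unit sphere this raises $\pi/4$ to $\pi/2$, which is optimal by Remark \ref{rem:radius}.

\noindent(ii) \emph{Potential.} Condition (\textbf{Kc}) states that $h$ is non-decreasing, and it is no longer needed. For instance, by Lemma \ref{lem:F}(b), the bound $g'(s^2)\ge\alpha s^{\beta-2}$ for small $s$, with $\alpha>0$ and $\beta>2$, suffices for $\Delta(t)=O(t^{-1/(\beta-2)})$.

\noindent(iii) \emph{Constants.} If (\textbf{Kc}) holds and $\xi\le2r<2r_c$, then \eqref{eqn:Pu} and the proof of Lemma \ref{lem:F}(b) give $F_\mu(\xi)\ge\cs(\xi)\frac\xi2h(\xi/2)\ge C_\mu f(\xi/2)$. So \eqref{eqn:rate2} contains \eqref{eqn:FP}. For convex $f$ we have $F_\mu(\xi)\ge2\cs(\xi)f(\xi/2)$. The constant $C_\mu\le1$, which for $\mu>0$ vanishes as $r\to r_c$, is then replaced asymptotically by $2$.
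\end{remark}

\section{Monotone potentials: exact asymptotic behaviour}\label{sect:exact}

Fix a solution $\theta$ of the two-particle equation $\dot\theta=-f(\theta)$ with $0<\theta(0)\le D$. We compare $\Delta$ with $\theta$ under the following local condition.
\smallskip

\noindent(\textbf{Km}) For some $\nu\ge0$ and $s_0\in(0,D]$, the function $e^{\nu s^2}\omega(s)$ is non-decreasing on $[0,s_0]$.
\smallskip

It follows from (\textbf{Kc}) with $\nu=\mu$, since $e^{\mu s^2}\sn(s)/s$ is non-decreasing near $0$. It holds with $\nu=0$ if $f$ is convex near $0$. On $(0,s_0]$ set
\[
\psi(s)=\frac{e^{-\nu s^2}}{\omega(s)},\qquad
\tilde F(\xi)=\min_{\substack{u,w\ge0\\u+w=\xi}}\Big[\frac u{\psi(u)}+\frac w{\psi(w)}\Big],
\]
with $u/\psi(u)=0$ at $u=0$. The function $\psi$ is non-increasing. Lemma \ref{lem:F}(b,c), applied with $1/\psi$ in place of $\omega$, yields
\begin{equation}\label{eqn:Ft}
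F(\xi)\ge e^{-\nu\xi^2}\tilde F(\xi),\qquad\tilde F(\xi)\ge\frac\xi{2\psi(\xi/2)} .
\end{equation}
The second bound alone would lose a factor $2$ in time. The next lemma trades this for a bounded factor in space.

\begin{lemma}\label{lem:five}
For $0<5\eps\le s_0$,
\[
\int_{5\eps}^{s_0}\frac{\dd\xi}{\tilde F(\xi)}\le\int_\eps^{s_0}\psi(s)\frac{\dd s}s .
\]
\end{lemma}
\begin{proof}
Put $\eps'=3\eps/2$. Let $\alpha$ be the positive measure on $[\eps',s_0]$ with $\alpha([u,s_0])=\psi(u)$ for $u\in[\eps',s_0]$. Fix $\xi\in[5\eps,s_0]$ and a minimizing pair $u\le w$.

If $u<\eps'$, then $1/\tilde F(\xi)\le\psi(w)/w\le\psi(\xi/2)/(\xi-\eps')$. If $u\ge\eps'$, the Cauchy--Schwarz inequality gives
\[
\frac1{\tilde F(\xi)}\le\frac{u\psi(u)+w\psi(w)}{\xi^2}=\int\frac{u\mathbf 1_{u\le s}+w\mathbf 1_{w\le s}}{\xi^2}\dd\alpha(s).
\]
Since $w\ge\xi/2$, in both cases
\[
\frac1{\tilde F(\xi)}\le\int k(\xi,s)\dd\alpha(s),\qquad
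k(\xi,s)=\begin{cases}1/(\xi-\eps'),&\xi\le2s,\\ s/\xi^2,&\xi>2s.\end{cases}
\]
We claim that $\int_{5\eps}^\infty k(\xi,s)\dd\xi\le\log(s/\eps)$. For $s\ge5\eps/2$ the integral is at most $\log\frac{4s}{7\eps}+\frac12$, and $\sqrt e<7/4$. For $\eps'\le s<5\eps/2$ it equals $s/(5\eps)$, and $x/5<\log x$ on $[3/2,5/2]$. Finally, by Fubini's theorem,
\[
\int\log\frac s\eps\dd\alpha(s)=\int_\eps^{s_0}\psi(\max\{u,\eps'\})\frac{\dd u}u\le\int_\eps^{s_0}\psi(u)\frac{\dd u}u .\qedhere
\]
\end{proof}

For $C>0$ let $\Phi_C^\pm(x)=\int_x^{s_0}(1\pm Cs^2)\psi(s)\dd s/s$. Call a positive function $x(t)\to0$ \emph{slow} if $\Phi^-_C(x(t))\le t+C$, and \emph{fast} if $\Phi_C^+(x(t))\ge t-C$, for some $C$ and all large $t$.

\begin{lemma}\label{lem:slow}
Assume \textup{(\textbf{Km})} and $g'(0)=0$. If $x$ is slow and $y$ is fast, then $\liminf_{t\to\infty}x(t)/y(t)\ge1$.
\end{lemma}
\begin{proof}
We may use the same $C$ for both functions. At large times with $x<y$,
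\[
\tfrac12\psi(y)\log\frac yx\le\Phi_C^-(x)-\Phi_C^-(y)\le2C+\Phi_C^+(y)-\Phi_C^-(y)=2C+2C\int_y^{s_0}s\psi(s)\dd s .
\]
Divide by $\psi(y)$, which tends to infinity. The right-hand side then tends to $0$ by dominated convergence, because $\psi(s)\le\psi(y)$ for $s\ge y$.
\end{proof}

\begin{theorem}\label{thm:exact}
Assume \textup{(\textbf M)}, \textup{(\textbf K)} and \textup{(\textbf S)}, and let $\rho_0\in\calP(\Omega)$ not be a Dirac mass.
\begin{itemize}
\item[(a)] If $g'(0)>0$, then $e^{2g'(0)t}\Delta(t)$ has a limit in $(0,\infty)$.
\item[(b)] If $g'(0)=0$ and \textup{(\textbf{Km})} holds, then
\[
1\le\liminf_{t\to\infty}\frac{\Delta(t)}{\theta(t)}\le\limsup_{t\to\infty}\frac{\Delta(t)}{\theta(t)}\le5 .
\]
If $f$ is convex near $0$, then $5$ can be replaced by $2$.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:consensus}, $\Delta\to0$, so \eqref{eqn:diam} holds for almost all large $t$.

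(a) Since $g'$ is locally Lipschitz, $\omega(s)=\omega(0)+O(s^2)$. By \eqref{eqn:F}, $F(\xi)=\xi\,\omega(0)+O(\xi^3)$. Lemma \ref{lem:F}(a) and \eqref{eqn:diam} then give $\frac{\mathrm d}{\mathrm dt}\log\Delta=-\omega(0)+O(\Delta^2)$. Thus $\Delta$ decays exponentially, and the error term is integrable in time.

(b) The function $\theta$ is both slow and fast, because $1/f(s)=e^{\nu s^2}\psi(s)/s$ and $\int_{\theta(t)}^{s_0}\dd s/f(s)-t$ is constant. By Lemma \ref{lem:slow}, it suffices to show that $\Delta$ is slow and $\Delta/5$ is fast.

We have $\max_{[0,\Delta]}\omega\le1/\psi(\Delta)$. So the right inequality in \eqref{eqn:diam} gives
$-\dot\Delta\,(1-|\lambda|\Delta^2)\psi(\Delta)/\Delta\le1$. Integrating shows that $\Delta$ is slow.

The left inequality in \eqref{eqn:diam}, Lemma \ref{lem:F}(a) and \eqref{eqn:Ft} give, for some $C$ and all large $t$,
\[
t-C\le\int_{\Delta(t)}^{s_0}\frac{1+C\xi^2}{\tilde F(\xi)}\dd\xi
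\le\int_{\Delta(t)}^{s_0}\frac{\dd\xi}{\tilde F(\xi)}+8C\int_{\Delta(t)/2}^{s_0}s\psi(s)\dd s .
\]
By Lemma \ref{lem:five}, $\Delta/5$ is fast. If $f$ is convex on $[0,s_0]$, take $\nu=0$. Then $\tilde F(\xi)=\xi/\psi(\xi/2)$, and the same display shows that $\Delta/2$ is fast.
\end{proof}

\begin{example}[Power-law potentials]
Let $g(s^2)=s^\beta/\beta$ with $\beta\ge2$, so that $f(s)=s^{\beta-1}$.

For $\beta=2$ we obtain $\Delta(t)\sim Le^{-t}$ with $L>0$, whereas \eqref{eqn:FP} gives $O(e^{-C_\mu t/2})$. This accounts for the slope $-1.009$ measured on $SO(3)$ in \cite[Section 6]{FP}.

For $\beta>2$, all limit points of $((\beta-2)t)^{1/(\beta-2)}\Delta(t)$ lie in $[1,2]$. Both constants are optimal on every $\Omega$. Indeed, place masses $m,1-2m,m$ at parameters $-s,0,s$ on a geodesic in $\Omega$. Then $\dot s=-(1-2m+2^{\beta-1}m)s^{\beta-1}$, and the limit equals
\[
2\,(1-2m+2^{\beta-1}m)^{-1/(\beta-2)} .
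\]
This takes every value in $[1,2)$ as $m$ ranges over $(0,1/2]$.
\end{example}

\section{Non-monotone potentials: failure of the two-particle rate}\label{sect:counter}

One might expect a bound $\Delta(t)\le C\theta(t/C)$ for every strongly attractive potential. We show that no such bound holds uniformly in the data. Consider three particles with masses $m,1-2m,m$, in this order on a geodesic in $\Omega$. They stay on it, and the two gaps $u,w$ satisfy
\begin{equation}\label{eqn:three}
\begin{aligned}
\dot u&=-(1-m)f(u)+mf(w)-mf(u+w),\\
\dot w&=-(1-m)f(w)+mf(u)-mf(u+w).
\end{aligned}
\end{equation}
When one gap closes quickly, the middle particle is displaced and the other gap reopens. A gap can thus be made to cross the same region of weak attraction many times.

\begin{lemma}\label{lem:three}
For every $N>0$ there are $m\in(0,1/2)$, a smooth $f:(0,\infty)\to(0,\infty)$ with $\int_0^\infty\dd s/f(s)=1$, and a solution of \eqref{eqn:three} for which $u$, $w$ and $u+w$ stay in $[1,6]$ during $[0,N]$.
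\end{lemma}
\begin{proof}
See Appendix \ref{app:three}.
\end{proof}

\begin{theorem}\label{thm:counter}
There is $g\in C^\infty([0,\infty))$, with $g'>0$ on $(0,\infty)$, that has the following property. For every $\Omega$ as in \textup{(\textbf M)} and every $C>0$, there are a three-particle solution in $\Omega$ with $\Delta(0)\le1/C$ and a time $t\ge C$ such that
\[
\Delta(t)>C\,\theta(t/C).
\]
\end{theorem}
\begin{proof}
Let $\phi_j$ be the force given by Lemma \ref{lem:three} for $N=2j$. Put $\ell_1=1$ and $\ell_{j+1}=\ell_j/(9j)$. For $j\ge2$ choose a smooth $\chi_j\ge0$, equal to $1$ on $[7\ell_{j+1},7\ell_j]$ and supported in $(6\ell_{j+1},8\ell_j)$. Choose a smooth $\chi_1\ge0$, equal to $1$ on $[7\ell_2,\infty)$ and supported in $(6\ell_2,\infty)$. Define
\[
f(s)=\sum_{j\ge1}\eps_j\chi_j(s)\,\ell_j\phi_j(s/\ell_j),\qquad g'(x)=\frac{f(\sqrt x)}{2\sqrt x},\qquad g'(0)=0.
\]
Here $\eps_1=1$, and the numbers $0<\eps_{j+1}\le\eps_j/2$ decrease so fast that the series for $g'$ converges in every $C^k([0,1])$. This is possible because each term is smooth and vanishes near $0$.

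On $[\ell_j,6\ell_j]$ only the $j$th term is non-zero, and $\chi_j=1$ there. Rescaling the solution in Lemma \ref{lem:three} therefore gives a solution with $\ell_j\le\Delta\le6\ell_j$ up to time $t_j=2j/\eps_j$. For large $j$ it fits on a geodesic in $\Omega$. On the other hand,
\[
\int_{7\ell_{j+1}}^\infty\frac{\dd s}{f(s)}\le\sum_{i\le j}\frac1{\eps_i}\le\frac2{\eps_j}=\frac{t_j}j .
\]
Hence $\theta(t_j/j)\le7\ell_{j+1}<\Delta(t_j)/j$. Since $\theta$ decreases, any sufficiently large $j\ge C$ proves the claim.
\end{proof}

\begin{remark}
The masses in Theorem \ref{thm:counter} must degenerate as $C\to\infty$. Indeed, for finitely many particles of mass at least $m$ and $\Delta<\pi/(2\sqrt\mu)$, keeping only $z=x,y$ in \eqref{eqn:deriv} gives $-\dot\Delta\ge2mf(\Delta)$. We leave open whether a single solution with infinite support can violate the bound for every $C$. We also do not claim that the constant $5$ in Theorem \ref{thm:exact}(b) is optimal.
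\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:wp}}\label{app:wp}

The kernel $\omega(d(x,y))\log_xy$ is Lipschitz near $\Omega\times\Omega$. Multiply it by a cut-off equal to $1$ near $\Omega\times\Omega$, so as to obtain a compactly supported Lipschitz kernel. For the resulting equation, Dobrushin's fixed point argument \cite{Dob} (see \cite{FPat} for manifolds) gives a unique global solution and the estimate \eqref{eqn:stab}. The solution is the limit of the iterates of the map $\sigma\mapsto(\Psi^t_\sigma\#\rho_0)_t$. It remains to show that $\Psi^t_\sigma(\Omega)\subset\Omega$ for every continuous curve $\sigma_t\in\calP(\Omega)$. The cut-off then plays no role.

Let $x(t)$ be a trajectory of $v=v[\sigma_t]$ starting in $\Omega$, and put $\delta(t)=d(x(t),\Omega)$. While $\delta$ is small, let $q\in\Omega$ be a point nearest to $x=x(t)$. By convexity and the first variation formula, $\log_qx\cdot\log_qy\le0$ for all $y\in\Omega$. So $\log_qx\cdot v(q)\le0$. If $L$ is a Lipschitz constant of $v$, the upper right derivative of $\delta^2/2$ is at most
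\[
-\log_xq\cdot v(x)\le\log_qx\cdot v(q)+L\delta^2\le L\delta^2 .
\]
Gronwall's inequality gives $\delta\equiv0$. The same argument applies to any compact convex subset of $\Omega$. \qed

\section{Proof of Proposition \ref{prop:steady}}\label{app:steady}

Let $V$ be the space of trace-free symmetric $3\times3$ matrices, with $|X|^2=\tr X^2$ and with $SO(3)$ acting by conjugation. Let $\Sigma$ be the orbit of $X_0=\operatorname{diag}(2,-1,-1)/\sqrt6$, the Veronese surface. Lam \cite[Theorem 1.1 and Section 3]{Lam} constructs a smooth metric $G_0$ on a ball $\Omega=\{|X|\le R_0\}$, $R_0>1$, such that:
\begin{itemize}
\item $G_0$ is conformal to the Euclidean metric, with a factor depending only on $|X|$ and $\tr X^3$;
\item $(\Omega,G_0)$ is \emph{simple}: it is non-trapping, has no conjugate points, and has strictly convex boundary;
\item $\Sigma$ is a minimal surface for $G_0$.
\end{itemize}
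We use two standard facts \cite[Chapter 3]{PSU}, \cite{SU}. In a simple manifold any two points are joined by a unique geodesic, which is minimizing. Simplicity persists under small smooth perturbations of the metric and of the domain.

For small $\delta>0$, the metric $G=e^{-2\delta|X|^2}G_0$ is simple and $SO(3)$-invariant. Multiplying a metric by $e^{2\varphi}$ changes the second fundamental form $\mathrm{II}(e,e)$ by $-|e|^2(\nabla\varphi)^\perp$. Hence the mean curvature vector $\vec H=\tr\mathrm{II}$ of $\Sigma$ for $G$ is, at $X_0$, a positive multiple of $X_0$.

Extend $G$ to a complete metric on $V$, and take a slightly larger simple ball $\Omega_1$. Multiply the metric by a smooth function $\ge1$ that equals $1$ on $\Omega$. Choose it so large in $\Omega_1\setminus\Omega$ that every curve from $\Omega$ to $\partial\Omega_1$ is longer than the diameter of $(\Omega,G)$. In the resulting manifold $M$, the only minimizing curve between two points of $\Omega$ is the geodesic of $(\Omega,G)$, and it has no conjugate points. So $\Omega$ is convex.

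For $1\le s\le R_0$, let $\sigma_s$ be the invariant probability measure on $s\Sigma$. The vector $v[\sigma_s](sX_0)$ is fixed by the rotations about the first axis. It therefore equals $\phi(s)X_0$ for a continuous scalar function $\phi$. By convexity of $\Omega$, $\phi(R_0)\le0$ whenever $g'\ge0$.

The same rotations act transitively on the unit vectors $e\in T_{X_0}\Sigma$. Let $y=\exp^\Sigma_{X_0}(\tau e)$. Then $d(X_0,y)$ depends only on $\tau$, and
\[
\log_{X_0}y=\tau e+\tfrac12\tau^2\,\mathrm{II}(e,e)+O(\tau^3).
\]
The average over $e$ is $\frac14\tau^2\vec H+O(\tau^3)$. So $\phi(1)>0$ if $g'\ge0$ is smooth, positive at $0$, and supported close enough to $0$. Adding a small positive constant to $g'$ preserves this and gives (\textbf K). Then $\phi(s)=0$ for some $s\in(1,R_0]$. By invariance, $\sigma_s$ is a steady state. \qed

\section{Proof of Lemma \ref{lem:three}}\label{app:three}

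We will keep $u$, $w$ and $u+w$ in disjoint intervals, on which $f$ can be chosen independently. Since $u+w$ decreases, $f(u+w)$ can then be prescribed as a positive function $H$ of time. Fix $m\in(0,1/2)$. With $X=u(0)-u$ and $Y=w(0)-w$, system \eqref{eqn:three} takes the form
\begin{equation}\label{eqn:XY}
\begin{aligned}
\dot X&=(1-m)f_1(X)-mf_2(Y)+mH(t),\\
\dot Y&=(1-m)f_2(Y)-mf_1(X)+mH(t).
\end{aligned}
\end{equation}
Note that $\dot X+\dot Y=(1-2m)(f_1+f_2)+2mH>0$. When $f_1=f_2=1$ and $H=1/m$, both variables move at speed $\sigma=2-2m<2$. We call this \emph{coasting}.

A \emph{run} consists of smooth functions $f_1,f_2:\bbr\to[1,\infty)$ and $H:[0,\tau]\to(0,\infty)$, and a solution $(X,Y):[0,\tau]\to[0,A]\times[0,B]$ of \eqref{eqn:XY} going from $(0,0)$ to $(A,B)$. We require $f_1-1$, $f_2-1$ and $H-1/m$ to have compact support in $(0,A)$, $(0,B)$ and $(0,\tau)$, respectively. The \emph{costs} of the run are
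\[
c_1=\int_0^A\frac{\dd s}{f_1(s)}+\int_0^B\frac{\dd s}{f_2(s)},\qquad c_2=\int_0^\tau\frac{\dot X+\dot Y}H\dd t .
\]

\noindent\emph{Step 1: resetting one variable.} Let $f_2\ge1$ be smooth and equal to $1$ near $0$ and near some $Y_0>0$. Given $\delta>0$, choose a smooth $Y$ on $[0,\delta]$ with $Y(0)=Y_0$, $Y(\delta)=0$ and $\dot Y\le\sigma$, with $\dot Y=\sigma$ near both ends. Then $-\sigma\delta\le Y\le Y_0+\sigma\delta$. Put
\[
Q=1+\frac2m\big[(1-m)(f_2(Y)-1)+\sigma-\dot Y\big],\qquad H=\frac1m+\frac{Q-1}2 .
\]
The second equation in \eqref{eqn:XY} then holds with $Q(t)$ in place of $f_1(X)$. Near both ends, $Q=1$ and $H=1/m$. Define $X$ by the first equation, again with $Q(t)$ in place of $f_1(X)$. Since $Q\ge f_2(Y)\ge1$ and $H\ge Q/2$, we have
\[
0<\dot X\le3Q,\qquad \dot X+\dot Y\le5H .
\]
So $f_1(X(t)):=Q(t)$ defines a smooth function $f_1\ge1$ on the interval swept by $X$, equal to $1$ near its ends. The integral of $1/f_1$ over this interval is at most $3\delta$, and $\int_0^\delta(\dot X+\dot Y)/H\dd t\le5\delta$. The roles of $X$ and $Y$ can be exchanged.
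\smallskip

\noindent\emph{Step 2: tripling the duration.} Given a run and $\delta>0$, perform the following moves in order.
\begin{enumerate}
\item Coast from $(-\sigma\delta,-\sigma\delta)$ to $(0,0)$, then follow the run to $(A,B)$.
\item Reset $Y$ to $0$ in time $\delta$ by Step 1. Meanwhile $X$ sweeps an interval $[A,A']$, on which Step 1 defines a function $\tilde f_1$. Set $\tilde f_1=f_1$ on $(-\infty,A]$ and $\tilde f_1=f_1(\cdot-A')$ on $[A',\infty)$.
\item Follow the run translated by $(A',0)$, then coast for time $\delta$. This ends at the point $(A'+A+\sigma\delta,B+\sigma\delta)$.
\item Reset $X$ to $A'$ in time $\delta$, by Step 1 applied to $\tilde f_1(\cdot+A')$. Meanwhile $Y$ sweeps an interval $[B+\sigma\delta,B']$, on which Step 1 defines a function $\tilde f_2$. Set $\tilde f_2=f_2$ on $(-\infty,B+\sigma\delta]$ and $\tilde f_2=f_2(\cdot-B')$ on $[B',\infty)$.
\item Follow the run translated by $(A',B')$, then coast for time $2\delta$.
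\end{enumerate}
In moves (1)--(3) we have $Y\le B+\sigma\delta$, where $\tilde f_2=f_2$. So the whole path solves \eqref{eqn:XY} with $\tilde f_1,\tilde f_2$. The pieces join smoothly, because each begins and ends by coasting. By the bounds in Step 1, the path stays in the rectangle spanned by its endpoints. After a translation we thus have a new run. Adding the contributions of the two resets and of the coasting gives
\[
\tilde\tau\ge3\tau,\qquad\tilde c_1\le2c_1+20\delta,\qquad\tilde c_2\le3c_2+20\delta .
\]

\noindent\emph{Step 3: conclusion.} Fix $j\ge2$ and take $m=(2/3)^j$. Coasting for unit time is a run with $c_1<4$ and $c_2<4m$. Apply Step 2 to it $j$ times, with $\delta$ small enough. The result is a run with
\[
\tau\ge3^j,\qquad c_1+c_2<4\cdot2^j+4m\,3^j=8\cdot2^j .
\]
Put $\ell=A+B$ and define
\[
f(2\ell-s)=f_1(s),\qquad f(4\ell-s')=f_2(s'),\qquad f(6\ell-X(t)-Y(t))=H(t)
\]
for $s\in[0,A]$, $s'\in[0,B]$ and $t\in[0,\tau]$. This prescribes $f$ smoothly on three disjoint intervals in $[\ell,6\ell]$, over which $\int1/f=c_1+c_2$. Extend $f$ to a smooth positive function on $(0,\infty)$, so large elsewhere that $c:=\int_0^\infty\dd s/f(s)\le9\cdot2^j$.

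Then $u=2\ell-X$ and $w=4\ell-Y$ solve \eqref{eqn:three} on $[0,\tau]$. The rescaled force $(c/\ell)f(\ell s)$ and the gaps $u(ct)/\ell$, $w(ct)/\ell$ have the required properties on a time interval of length $\tau/c\ge(3/2)^j/9$. This exceeds $N$ for large $j$. \qed

\begin{thebibliography}{99}

\bibitem{BCL} A.~L. Bertozzi, J.~A. Carrillo and T.~Laurent, Blow-up in multidimensional aggregation equations with mildly singular interaction kernels, \emph{Nonlinearity} 22 (2009), 683--710.

\bibitem{CDFLS} J.~A. Carrillo, M.~Di Francesco, A.~Figalli, T.~Laurent and D.~Slep\v cev, Global-in-time weak measure solutions and finite-time aggregation for nonlocal interaction equations, \emph{Duke Math. J.} 156 (2011), 229--271.

\bibitem{Chavel} I.~Chavel, \emph{Riemannian Geometry: A Modern Introduction}, 2nd ed., Cambridge University Press, 2006.

\bibitem{Dob} R.~L. Dobrushin, Vlasov equations, \emph{Funct. Anal. Appl.} 13 (1979), 115--123.

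\bibitem{FHP} R.~C. Fetecau, S.-Y. Ha and H.~Park, An intrinsic aggregation model on the special orthogonal group $SO(3)$: well-posedness and collective behaviours, \emph{J. Nonlinear Sci.} 31 (2021).

\bibitem{FP} R.~C. Fetecau and H.~Park, Long-time behaviour of interaction models on Riemannian manifolds with bounded curvature, arXiv:2210.10153.

\bibitem{FPP} R.~C. Fetecau, H.~Park and F.~S. Patacchini, Well-posedness and asymptotic behaviour of an aggregation model with intrinsic interactions on sphere and other manifolds, arXiv:2004.06951.

\bibitem{FPat} R.~C. Fetecau and F.~S. Patacchini, Well-posedness of an interaction model on Riemannian manifolds, arXiv:2109.03959.

\bibitem{FZ} R.~C. Fetecau and B.~Zhang, Self-organization on Riemannian manifolds, arXiv:1802.06089.

\bibitem{Lam} K.~Lam, Simple manifolds need not admit strictly convex foliations, preprint, arXiv:2611.39358.

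\bibitem{MTG} J.~Markdahl, J.~Thunberg and J.~Gon\c calves, Almost global consensus on the $n$-sphere, arXiv:1609.04885.

\bibitem{MT} S.~Motsch and E.~Tadmor, Heterophilious dynamics enhances consensus, \emph{SIAM Rev.} 56 (2014), 577--621.

\bibitem{NU} D.~T. Nguyen and C.~A. Uribe, On the finite-time analysis of intrinsic decentralized Riemannian optimization, arXiv:2612.47449.

\bibitem{PSU} G.~P. Paternain, M.~Salo and G.~Uhlmann, \emph{Geometric Inverse Problems, with Emphasis on Two Dimensions}, Cambridge University Press, 2023.

\bibitem{Petersen} P.~Petersen, \emph{Riemannian Geometry}, 3rd ed., Springer, 2016.

\bibitem{SS} E.~Sahinoglu and S.~Shahrampour, Decentralized online Riemannian optimization beyond Hadamard manifolds, arXiv:2509.07779.

\bibitem{SU} P.~Stefanov and G.~Uhlmann, Boundary rigidity and stability for generic simple metrics, \emph{J. Amer. Math. Soc.} 18 (2005), 975--1003.

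\bibitem{TAV} R.~Tron, B.~Afsari and R.~Vidal, Riemannian consensus for manifolds with bounded curvature, \emph{IEEE Trans. Automat. Control} 58 (2013), 921--934.

\end{thebibliography}

\end{document}
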